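\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]

\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\medbreak\par}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\Sh}{\mathrm{Sh}}

\title{Kolmogorov's theorem for relativistic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Kolmogorov's theorem on invariant tori to covariant Hamiltonian field theory.
For any number of torus-valued scalar fields, interacting through any smooth potential on
a Minkowski space of any dimension, most of the finite dimensional phase space is filled
by tori foliated by global solutions. These solutions are quasi-periodic in space and in
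time, and no periodicity in space is imposed. Each torus gives a global solution of the
Hamilton--Jacobi equation of the Lepage--Dedecker theory. We show on an example that
the de Donder--Weyl theory does not suffice for this.
\end{abstract}

\section{Introduction}
\subsection{Presentation}
Consider maps $u$ from the Minkowski space $\R^n$ to the torus $\T^k=\R^k/2\pi\Z^k$, with
the Lagrangian density
\[
{\cal L}=\tfrac12\eta^{\mu\nu}\partial_\mu u\cdot\partial_\nu u-\varepsilon V(u),
\qquad V\in C^\infty(\T^k).
\]
The Euler--Lagrange equation is the Poincar\'e invariant system
\begin{equation}\label{wave}
\Box u+\varepsilon\nabla V(u)=0 .
\end{equation}
In the covariant Hamiltonian formalisms, the state of the field at a point of space-time
is the pair $(u,\partial u)\in\T^k\times\R^{n\times k}$. For $\varepsilon=0$ this phase
space is the union of the tori $\{\partial u=A\}$, and each of them is foliated by the
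solutions $u=\theta+A^Tx$. For $n=1$ this is an integrable system in action-angle variables.

In their study of these formalisms, F. H\'elein and J. Kouneiher \cite{HK} meet an obstacle
found by J. Kijowski \cite{Ki}: a free field has many dynamical observable forms, but an
interaction destroys all those which do not come from a symmetry. Mechanics has a similar
obstacle, Poincar\'e's theorem on the disappearance of first integrals. It was overcome by
A.N. Kolmogorov \cite{Ko}, who showed that most of the invariant tori persist nevertheless.
We prove that the same is true for the relativistic fields (\ref{wave}). Three points will
be discussed:
\begin{enumerate}
\item[(i)] the persistence of the tori;
\item[(ii)] the small divisors created by the light cone;
\item[(iii)] the Hamilton--Jacobi equation, and the need for Lepage theories.
\end{enumerate}

(i) Our main result is Theorem \ref{main}. {\em Let $n\geq2$, $k\geq1$ and $V$ be arbitrary,
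and let $\varepsilon$ be small. For all matrices $A$ in the unit ball of $\R^{n\times k}$,
except a set of measure at most $\varepsilon^c$, there is a smooth diffeomorphism
$\varphi_A$ of $\T^k$, close to the identity, such that
\begin{equation}\label{ansatz}
u(x)=\varphi_A(\theta+A^Tx)
\end{equation}
solves (\ref{wave}) for every $\theta\in\T^k$.} By scaling, the interaction need not be
small: for $\varepsilon=1$ the tori fill a subset of density one of the phase space
(Corollary \ref{large}). When $k>n$, for almost all of these $A$ the solutions have no
period in any direction.

Results of this kind were known in Euclidean signature. They are due to S.M. Kozlov
\cite{Koz} and J. Moser \cite{Mo} for one field, and to L. Chierchia and C. Falcolini
\cite{CF} for the system $\Delta u=\varepsilon\nabla V(u)$ with $V$ analytic. For wave
equations, the theory of \cite{CW,B98,B05,BB,BB2,W1} singles out a time coordinate and
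requires space to be compact. Solutions which are quasi-periodic in space as well exist for
integrable equations, such as the sine-Gordon equation with $n=2$, and were constructed by
W.-M. Wang \cite{W2} for nonlinear Schr\"odinger equations on the line. We know of no earlier
result for a nonintegrable relativistic equation which covers a set of matrices $A$ of
positive measure with $k>n$. Our theorem concerns semilinear equations with a flat toroidal
target, and it asserts nothing about the stability of the solutions.\\

(ii) The divisors of the problem are the Minkowski squares $Q(Aj)$, $j\in\Z^k$. When $k>n$
the frequencies $Aj$ are in general dense in $\R^n$. They accumulate on the whole light cone,
and the linearised operator is not a relatively small perturbation of $\Box$. Far out on the
cone we separate the small divisors by Lorentzian geometry (Section 2.1). At moderate
frequencies, including the tip of the cone, we use the following observation. After a change
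of unknown and the addition of a null Lagrangian, in the manner of Lepage, the Jacobi operator
takes a pure divergence form (Section 2.2). In this form it is strictly {\em monotone} under
the flow which dilates time frequencies and contracts space frequencies. So resonances occupy
a thin set (Section 3), and a multiscale argument inverts the operator (Section 4).

Several ingredients are borrowed. The change of unknown goes back to \cite{Mo,SZ}.
Lemma \ref{cone} is related to the bounds on chains of singular sites in \cite{B98,BB}.
Section 3.2 is a non-periodic version of J. Bourgain's elimination and ``steep planes''
arguments \cite{B05,B07}. Multiscale analysis with polynomial bounds, combined with the
variation of eigenvalues, is the strategy of M. Berti and P. Bolle \cite{BB}. We prove all
the versions that we use.\\

(iii) One of the questions in \cite{HK} is what the Lepage--Dedecker theory offers that the
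de Donder--Weyl theory does not. In mechanics a Kolmogorov torus is the graph of a closed
1-form which solves the Hamilton--Jacobi equation. In Section 6 we show that each of our
tori is given in the same way by a closed $n$-form of the Lepage--Dedecker theory. For a
potential with two cosines and most values of $A$, no de Donder--Weyl form does this.

\subsection{Notations}
Greek indices run from $0$ to $n-1$ and are summed when repeated. We set
$\eta=\mathrm{diag}(1,-1,\dots,-1)$, $\langle\xi,\xi'\rangle=\eta^{\mu\nu}\xi_\mu\xi'_\nu$
and $Q(\xi)=\langle\xi,\xi\rangle$. The symbol $|\cdot|$ denotes Euclidean norms and Lebesgue
measure, and $\BB$ is the closed unit ball of $\R^{n\times k}$. On $\T^k$ we use the
derivations $D_\mu=\sum_iA_{\mu i}\partial/\partial\theta^i$ and the operator
$\Box_A=\eta^{\mu\nu}D_\mu D_\nu$. A function on $\T^k$ is identified with the sequence of
its Fourier coefficients, and $\|\cdot\|$ is the $\ell^2$ norm or the associated operator
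norm. For $x\in\Z^k$ we define the ball and the shell
\[
U(x,\ell)=\{z\in\Z^k:|z-x|\leq\ell\},\qquad \Sh(x,\ell)=U(x,5\ell)\setminus U(x,\ell).
\]

The proof uses large integers $\kappa,\alpha,a,\tau$, chosen in this order and depending
only on $n$ and $k$. We then put
\[
\chi=2(k+1)a^{n+1},\qquad s=13\tau\chi,\qquad p=8\tau+3k .
\]
The integer $q$ is arbitrary, provided that it is large compared with all these, and
$S=20pq$. Lastly $N_0$ is the power of 2 in $[\varepsilon^{-2c},2\varepsilon^{-2c})$, where
$c>0$ is small compared with $1/S$ and depends only on $n,k,q$. We always assume that
$\varepsilon>0$ is small enough, so that $N_0$ is large. A {\em scale} is a power of 2 which
is at least $N_0$. Multiplicative constants $C$ may depend on $V$ and on the above integers.
In Sections 2 and 3 an {\em exponent} $C$ depends only on $n$ and $k$.

\section{The equation of the tori}
Write $\varphi(\theta)=\theta+w(\theta)$ with $w:\T^k\longrightarrow\R^k$. The maps
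(\ref{ansatz}) solve (\ref{wave}) if and only if
\begin{equation}\label{E}
E(w):=-\Box_Aw-\varepsilon\nabla V(\theta+w)=0 .
\end{equation}
The operator $-\Box_A$ multiplies the $j$-th Fourier coefficient by $Q(Aj)$.

\subsection{Frequencies near the light cone}
\begin{defi}
A matrix $A\in\BB$ is {\em Diophantine} if
$|\det(\langle Aj_l,Aj_{l'}\rangle)|\geq L^{-\kappa}$ for all $L\geq N_0$, all $1\leq d\leq n$
and all linearly independent $j_1,\dots,j_d\in U(0,L)$.
\end{defi}
Each determinant is a nonzero polynomial in $A$, of degree at most $2n$, with integer
coefficients. By the Remez inequality \cite{BG} its modulus is less than $\delta$ on a subset
of $\BB$ of measure at most $C\delta^{1/2n}$. Take $\kappa=2n(kn+1)$ and sum over the $j_l$
and over dyadic $L$. We find that the matrices which are not Diophantine have measure at most
$C/N_0$. Note that a Diophantine matrix satisfies
\begin{equation}\label{dio}
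|Aj|^2\geq|Q(Aj)|\geq(N_0+|j|)^{-\kappa},\qquad j\neq0 .
\end{equation}

\begin{lemm}\label{cone}
There exists $\alpha$ with the following property. If $A$ is Diophantine, $N\geq N_0$,
$x\in\Z^k$ and $|Ax|\geq N^\alpha$, then for some $\ell\in[N,N^\alpha]$ we have $|Q(Az)|>1$
for all $z\in\Sh(x,\ell)$.
\end{lemm}
{\em Proof} --- Let $C_0$ be large and $\alpha=C_0^{n+2}$. For $0\leq i\leq n+1$ put
$L_i=N^{C_0^i}$ and $\Sigma_i=\{z\in U(x,L_i):|Q(Az)|\leq1\}$. The exponents $C$ below do not
depend on $C_0$.

Let $z_0,\dots,z_d\in\Sigma_i$ be affinely independent, with $1\leq d\leq n$. Put $\xi=Az_0$
and $e_l=A(z_l-z_0)$. Then $|e_l|\leq2L_i$, and expanding $Q(\xi+e_l)$ gives
$|\langle\xi,e_l\rangle|\leq3L_i^2$. All the eigenvalues of
$\Gamma=(\langle e_l,e_{l'}\rangle)$ have modulus at least $L_i^{-C}$. Suppose that one of them
is positive. Then some combination $v$ of the $e_l$ satisfies $Q(v)\geq L_i^{-C}$ and
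$|v|+|\langle\xi,v\rangle|\leq L_i^C$. Split $\xi=(\xi_0,\xi')$ and $v=(v_0,v')$. Since
$|\xi'|\leq|\xi_0|+1$,
\[
|\langle\xi,v\rangle|\geq|\xi_0|(|v_0|-|v'|)-|v'|\geq|\xi_0|\frac{Q(v)}{2|v|}-|v| .
\]
Hence $|Ax|\leq L_i^C$, which is false if $C_0>C$. So $\Gamma\leq-L_i^{-C}$, and in particular
$d<n$.

The dimension of the affine span of $\Sigma_i$ is thus a nondecreasing function of $i$ with
values in $\{-1,\dots,n-1\}$. So $\Sigma_i$ and $\Sigma_{i+1}$ have the same span for some
$i\leq n$. If it is empty or a point, take $\ell=L_i$. Otherwise let
$z_0,\dots,z_d\in\Sigma_i$ be an affine basis. Any $z\in\Sigma_{i+1}$ is of the form
$z_0+\sum t_l(z_l-z_0)$, with $|t^T\Gamma t+2\sum t_l\langle\xi,e_l\rangle|\leq2$. As
$\Gamma\leq-L_i^{-C}$, this gives $|z-x|\leq L_i^{C'}$. Take $\ell=L_i^{C'}$ and $C_0>C'$.\bbox

\subsection{The Jacobi operator in a Lepage gauge}
Let $w$ be any map of class $C^q$. Let $M=1+\partial w$ be the Jacobian matrix of $\varphi$.
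The linearisation of $E$ at $w$ is
\[
H=-\Box_A+T,\qquad T=-\varepsilon V''(\varphi).
\]
Differentiating $E=E(w)$ in $\theta$, and integrating $\partial_i\varphi\cdot E$ by parts, we get
\begin{equation}\label{noether}
HM=\partial E,\qquad\int_{\T^k}M^TE=0 .
\end{equation}
Introduce the skewsymmetric matrices
\begin{equation}\label{b}
b^\mu=\eta^{\mu\nu}\left(M^TD_\nu M-(D_\nu M)^TM\right).
\end{equation}
They have zero mean, because the $(i,l)$ entry of the parenthesis is
$\partial_l(\partial_i\varphi\cdot D_\nu w)-\partial_i(\partial_l\varphi\cdot D_\nu w)$.
Since $T$ is symmetric, (\ref{noether}) gives
\begin{equation}\label{divb}
D_\mu b^\mu=(\partial E)^TM-M^T\partial E .
\end{equation}
Fix a smooth function $\zeta$, equal to 0 on $(-\infty,\frac12]$ and to 1 on $[1,\infty)$. Let
$I_A$ be the Fourier multiplier $-\zeta\big((N_0+|j|)^\kappa|Aj|^2\big)/|Aj|^2$. It is smooth
in $A$. If $A$ is Diophantine then, by (\ref{dio}), it inverts the Euclidean Laplacian
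$D_\mu D_\mu$ on functions of zero mean. We set
\begin{equation}\label{B}
\beta^{\mu\nu}=I_A(D_\mu b^\nu-D_\nu b^\mu),\qquad
B^{\mu\nu}=\eta^{\mu\nu}M^TM+\beta^{\mu\nu},\qquad J=-D_\mu B^{\mu\nu}D_\nu .
\end{equation}
The matrices $B^{\mu\nu}$ are real and $(B^{\mu\nu})^T=B^{\nu\mu}$.

\begin{lemm}\label{gauge}
If $A$ is Diophantine then $M^THM=J+{\cal R}$, where
\[
{\cal R}g=M^T(\partial E)g-(I_AD_\nu D_\mu b^\mu)D_\nu g .
\]
For $\xi\in\R^n$ the same identity holds between the operators $H(\xi)$, $J(\xi)$ and
${\cal R}(\xi)$ obtained by replacing $D_\mu$ with $D_\mu+i\xi_\mu$, the coefficients being
unchanged.
\end{lemm}
{\em Proof} --- By Leibniz' rule and (\ref{noether}),
\[
M^TH(Mg)=M^T(\partial E)g-D_\mu(\eta^{\mu\nu}M^TMD_\nu g)-b^\nu D_\nu g .
\]
Now $b^\nu=D_\mu\beta^{\mu\nu}+I_AD_\nu D_\mu b^\mu$. Moreover
$(D_\mu\beta^{\mu\nu})D_\nu g=D_\mu(\beta^{\mu\nu}D_\nu g)$, since
$\beta^{\mu\nu}=-\beta^{\nu\mu}$. The computation uses only commutation relations which the
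operators $D_\mu+i\xi_\mu$ also satisfy.\bbox

By (\ref{divb}) the remainder ${\cal R}$ is as small as the error $E$.

\section{The exclusion of resonances}
\subsection{Semi-algebraic sets}
Fix a scale $N$. We call a set {\em tame} if it lies in the ball of radius $N^C$ of a Euclidean
space of dimension at most $C$, and is defined by a Boolean combination of at most $N^C$
polynomial inequalities of degree at most $N^C$. Here $C$ depends only on $n$ and $k$, and the
coefficients are arbitrary. A map is tame if its graph is. We use the following standard facts
\cite{BPR}. A set of size $N^C$, defined from tame sets by a first order formula with a bounded
number of variables, is tame, with a larger $C$. A tame set has at most $N^C$ connected
components. A semi-algebraic map is $C^1$ on an open subset of full measure of its domain.
These facts have four consequences.
\begin{itemize}
\item[(a)] A coordinate projection of a compact tame set has a tame section over its image:
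take the lexicographic minimum of each fiber.
\item[(b)] If $\Psi:X\subset\R^d\longrightarrow\R^d$ is tame, then
$\int_X|\det d\Psi|\leq N^C|\Psi(X)|$. This is the area formula, since regular points are
isolated in their fibers.
\item[(c)] A tame function satisfies $\int_X|df|\leq N^C\sup|f|$: apply (b) on lines.
\item[(d)] Let $X$ be tame and $|v_1|,\dots,|v_n|\leq1$. The points $y\in X$ such that
$y+\sum[-\rho,\rho]v_l\not\subset X$ have measure at most $N^C\rho$. Indeed a line meets a tame
set in at most $N^C$ intervals, and one treats the $v_l$ one after the other.
\end{itemize}

\subsection{Avoiding a thin set}
Let ${\cal S}\subset\BB\times\{\xi\in\R^n:|\xi|\leq N^\alpha\}$ be compact and tame.

\begin{lemm}\label{elim}
Let ${\cal W}$ be the set of $(A,y_1,\dots,y_{n+1})$ for which there exists $\xi$ with
$|\xi|\leq N^\alpha$ and $(A,\xi+y_i)\in{\cal S}$ for all $i$. Then
$|{\cal W}|\leq N^C|{\cal S}|$.
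\end{lemm}
{\em Proof} --- Choose $\xi=\xi(A,y)$ by (a). For $I\subset\{1,\dots,n+1\}$, freeze $A$ and the
$y_i$ with $i\notin I$. The map $(y_i)_{i\in I}\longmapsto(\xi+y_i)_{i\in I}$ has Jacobian
\[
\Delta_I=\det\Big(1_n+\sum_{i\in I}\partial\xi/\partial y_i\Big).
\]
This is a polynomial of degree at most $n$ in the indicator vector of $I$, so
$\sum_I(-1)^{\#I}\Delta_I=0$. As $\Delta_\emptyset=1$, we get
$\sum_{I\neq\emptyset}|\Delta_I|\geq1$. The map takes its values in $({\cal S}_A)^I$, where
${\cal S}_A$ is the fiber over $A$. So (b) and Fubini's theorem give
$\int_{\cal W}|\Delta_I|\leq N^C|{\cal S}|$ for $I\neq\emptyset$.\bbox

\begin{lemm}\label{steep}
Let ${\cal W}\subset\R^d\times\R^n$ be compact and tame, and let $\rho,\vartheta\in(0,1]$. Let
${\cal W}'$ be the set of $x\in\R^d$ for which there exist $y\in\R^n$ and a linear map
$m:\R^n\longrightarrow\R^d$ with $|m|\leq\vartheta$ and
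\[
(x+mt,y+t)\in{\cal W}\qquad\forall t\in[-\rho,\rho]^n .
\]
Then ${\cal W}'$ is compact and tame, and $|{\cal W}'|\leq N^C(\vartheta+\rho^{-n}|{\cal W}|)$.
\end{lemm}
{\em Proof} --- Choose $y(x)$ and $m(x)$ by (a). The map $(x,t)\longmapsto(x+mt,y+t)$ sends
${\cal W}'\times[-\rho,\rho]^n$ into ${\cal W}$. Its Jacobian is
$\det(1+\partial_x(mt)-m\,\partial_xy)$. By (c),
$\int_{{\cal W}'}(|dm|+\vartheta|dy|)\leq N^C\vartheta$. So the Jacobian exceeds $\frac12$ for
all $t$, except for a set of $x$ of measure at most $N^C\vartheta$. By (b) the other $x$ have
measure at most $N^C\rho^{-n}|{\cal W}|$.\bbox

\begin{prop}\label{shells}
There exist $a\geq2\alpha$ and $\tau_0$, depending only on $n$ and $k$, with the following
property. If $|{\cal S}|\leq N^{-\tau_0}$, then all $A\in\BB$ outside a set of measure $C/N$
satisfy: for every $|\xi|\leq N^\alpha$ there is $i\in\{1,\dots,n+1\}$ such that
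\[
(A,\xi+Aj)\notin{\cal S}\qquad\forall j\in\Sh(0,N^{a^i}).
\]
\end{prop}
{\em Proof} --- Put $\ell_0=1$ and, for $1\leq i\leq n+1$,
\[
\ell_i=N^{a^i},\qquad\rho_i=\ell_i^{-ki-1},\qquad\vartheta_i=N\ell_{i-1}/\ell_i .
\]
Let ${\cal W}_{n+1}$ be the set of Lemma \ref{elim}. Define ${\cal W}_{i-1}={\cal W}_i'$ by
Lemma \ref{steep}, with $x=(A,y_1,\dots,y_{i-1})$, $y=y_i$ and the parameters
$\rho_i,\vartheta_i$. The exponents $C$ do not depend on $a$, which enters only through
coefficients. If $|{\cal W}_i|\leq\rho_i^n/\ell_i$, then
$|{\cal W}_{i-1}|\leq N^C\ell_{i-1}/\ell_i$. For large $a$ this is at most
$\rho_{i-1}^n/\ell_{i-1}$ if $i\geq2$, and at most $1/N$ if $i=1$. For large $\tau_0$ the
hypothesis holds for $i=n+1$, by Lemma \ref{elim}. Hence $|{\cal W}_0|\leq1/N$.

For $j_l\in\Sh(0,\ell_l)$ let
$X(j_1,\dots,j_i)=\{A:(A,Aj_1,\dots,Aj_i)\in{\cal W}_i\}$; for $i=0$ this is ${\cal W}_0$.
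Replace $A$ with $A+t\,j_i^T/|j_i|^2$, where $t\in\R^n$. This adds $t$ to $Aj_i$. It adds $mt$ to
$(A,Aj_1,\dots,Aj_{i-1})$, with $|m|\leq\vartheta_i$. If all these matrices, for
$t\in[-\rho_i,\rho_i]^n$, lie in $X(j_1,\dots,j_i)$, then $A\in X(j_1,\dots,j_{i-1})$. So by (d)
\[
|X(j_1,\dots,j_i)\setminus X(j_1,\dots,j_{i-1})|\leq N^C\rho_i .
\]
There are at most $(11\ell_i)^{ki}$ choices of $(j_1,\dots,j_i)$. For large $a$ the union of all
these differences has thus measure at most $1/N$. A matrix for which the conclusion fails
belongs to some $X(j_1,\dots,j_{n+1})$, hence to this union or to ${\cal W}_0$.\bbox

\subsection{Monotonicity}
Let $q_1=\tau+2\alpha+1$. In this paragraph $B^{\mu\nu}(A,\theta)$ is any family of real
$k\times k$ matrices with $(B^{\mu\nu})^T=B^{\nu\mu}$ and
\begin{equation}\label{Bsmall}
\|B^{\mu\nu}-\eta^{\mu\nu}\|_{C^{q_1}(2\BB\times\T^k)}\leq1/N_0 .
\end{equation}
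Write $\xi_j=\xi+Aj$. The restriction of $J(\xi)$ to $U(0,2N)$ is the Hermitian matrix
\[
J_N(A,\xi)=\left(\xi_{j,\mu}\,\widehat{B}^{\mu\nu}(A,j-j')\,\xi_{j',\nu}\right)_{j,j'\in U(0,2N)}.
\]
For $\xi=0$ the rows and columns of index $j=0$ vanish. Deleting them gives a matrix $J_N^0(A)$.

\begin{lemm}\label{mono}
Let $0<\delta\leq1$. The set of $(A,\xi)$ with $A\in\BB$ and $|\xi|\leq N^\alpha$, for which
$J_N(A,\xi)$ has an eigenvalue in $[-\delta,\delta]$, has measure at most $N^C\delta^{1/4}$. The
same bound holds for the set of $A\in\BB$ for which $J_N^0(A)$ has such an eigenvalue.
\end{lemm}
{\em Proof} --- The points where $|\xi_j|\leq\delta^{1/4}$ for some $j\in U(0,2N)$ have measure at
most $N^C\delta^{1/4}$. Let $X$ be the rest of the set under study. Consider the flow
$\Phi_t(A,\xi)=(e^{t\eta}A,e^{t\eta}\xi)$. For a fixed vector $g$ put
$G_\mu=\sum_j\xi_{j,\mu}g_je^{ij\cdot\theta}$. Then $(J_Ng,g)$ is the mean of
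$\overline{G_\mu}\cdot B^{\mu\nu}G_\nu$, and $\dot G=\eta G$ along the flow. Since $\eta^2=1$,
(\ref{Bsmall}) gives
\[
\frac{d}{dt}(J_Ng,g)=\big(2+O(1/N_0)\big)\|G\|^2\geq\min_j|\xi_j|^2\,\|g\|^2
\]
as long as $A\in2\BB$. Suppose that a segment $\{\Phi_t(y):|t|\leq\frac14\}$ meets $X$. Then all
along it $A\in2\BB$ and $|\xi_j|\geq\frac12\delta^{1/4}$. So each of the ordered eigenvalues
increases at a rate at least $\frac14\delta^{1/2}$, and the segment spends a time at most
$N^C\delta^{1/2}$ in $X$. Integrate over $y$ in the ball of radius $4N^\alpha$. As $\Phi_t$ has
bounded Jacobian, $|X|\leq N^C\delta^{1/2}$. The proof for $J_N^0$ is the same, with $\xi=0$ and
$j\neq0$.\bbox

We say that $J_N$ or $J_N^0$ is {\em critical} if it has an eigenvalue of modulus at most
$N^{1-\tau}$.

\begin{prop}\label{good}
If $\tau$ is large enough, there is a set ${\cal G}\subset\BB$ of Diophantine matrices, with
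$|\BB\setminus{\cal G}|\leq C/N_0$, such that for all $A\in{\cal G}$ and all scales $N$:
\begin{itemize}
\item[(G1)] $J_N^0(A)$ is not critical;
\item[(G2)] for each $x\in\Z^k$ with $|Ax|\leq N^\alpha$ there is $i\in\{1,\dots,n+1\}$ such that
$J_N(A,Az)$ is not critical for any $z\in\Sh(x,N^{a^i})$ with $|Az|\leq N^\alpha$.
\end{itemize}
\end{prop}
{\em Proof} --- Cover $\BB$ by closed cubes of side $1/N$. On each cube replace $B$ with its
Taylor polynomial of degree $q_1-1$ in $A$. For $|\xi|\leq N^\alpha$ this changes $J_N$ by at most
$CN^{2\alpha-q_1}\leq N^{-\tau}$ in norm. Let ${\cal S}$ be the union, over the cubes, of the sets
of $(A,\xi)$ with $A\in\BB$ and $|\xi|\leq N^\alpha$ where the new Hermitian matrix has an
eigenvalue of modulus at most $2N^{1-\tau}$. This set is compact. It is tame with an exponent
independent of $\tau$, because $q_1\leq N$. It contains all the points where $J_N$ is critical.
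By Lemma \ref{mono}, $|{\cal S}|\leq N^{C-\tau/4}$.

For large $\tau$, Proposition \ref{shells} with $\xi=Ax$ shows that (G2) fails on a set of
measure at most $C/N$. By Lemma \ref{mono} the same is true of (G1). It remains to sum over the
scales.\bbox

\section{Inverting the Jacobi operator}
In this section we fix a Diophantine matrix $A$, a number $K\geq N_0$, and a function $T$ on
$\T^k$ with values in the real symmetric matrices, such that
\begin{equation}\label{Tsmall}
[T]:=\sum_l(1+|l|)^s\|\widehat T(l)\|\leq(2N_0)^{-4\tau\chi}.
\end{equation}
The operator $H=-\Box_A+T$ acts on sequences $g:\Z^k\longrightarrow\mathbb{C}^k$. We call a site
$x\in\Z^k$ {\em $N$-resonant} if $\|Hf\|\leq N^{-\tau}\|f\|$ for some $f\neq0$ supported in
$U(x,N)$.

Let $\Pi_0$ be the projection on the mode $j=0$. We add a damping term and set
\[
H'=H+iW,\qquad W=\Pi_0+K^{-s/4}.
\]
As $H$ is self-adjoint, $H'$ is invertible on $\ell^2$ and $\|H'^{-1}\|\leq K^{s/4}$. Let $f$ have
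finite support, with $\|f\|=1$ and $\|H'f\|=\delta\leq1$. Taking the imaginary part of $(H'f,f)$
gives $(Wf,f)\leq\delta$. Since $W\leq2$ we deduce
\begin{equation}\label{damp}
|f(0)|\leq\sqrt\delta,\qquad\|Hf\|\leq3\sqrt\delta .
\end{equation}

\subsection{Regular sites}
For $L\geq1$ let $m_L(z)=(1+|z|/L)^{-s}$. Note that $m_L(z)m_L(z')\leq m_L(z+z')$.

\begin{defi}
Let $L,F\geq1$. A site $x$ is {\em $(L,F)$-regular} if every bounded sequence $g$ satisfies
\[
|g(x)|\leq\tfrac12\sup_zm_L(z-x)\big(|g(z)|+F|H'g(z)|\big).
\]
\end{defi}
The property is preserved when $L$ or $F$ increases. Isolating the diagonal term of $H'g(x)$
shows that, for $0<\delta\leq1$,
\begin{equation}\label{base}
|Q(Ax)+iW(x)|\geq\delta\geq4[T]\quad\Longrightarrow\quad x\hbox{ is }(1,4/\delta)\hbox{-regular}.
\end{equation}

\begin{lemm}\label{max}
(i) If all the sites of a set $U$ are $(L,F)$-regular and $g$ is bounded, then for all $x$
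\[
|g(x)|\leq\max\Big(\sup_{z\notin U}m_L(z-x)|g(z)|,\ F\sup_zm_L(z-x)|H'g(z)|\Big).
\]
(ii) Let $\ell\geq1$. Suppose that $|g|\leq\Lambda/m_\ell$ everywhere, and that $|g(z)|\leq\gamma$
for $2\ell\leq|z|\leq4\ell$. If ${\bf1}$ is the indicator function of $U(0,3\ell)$, then
\[
\|H'({\bf1}g)-{\bf1}H'g\|\leq C\ell^k(\gamma+\Lambda\ell^{-s}).
\]
\end{lemm}
{\em Proof} --- (i) Let $t=\sup_zm_L(z-x)|g(z)|$, and let $t_1,t_2$ be the two terms of the
maximum. For $z\in U$, regularity gives $m_L(z-x)|g(z)|\leq\frac12(t+t_2)$. So
$t\leq\max(t_1,\frac12(t+t_2))$, and $t\leq\max(t_1,t_2)$.

(ii) The norm is at most the sum of $\|\widehat T(z-z')\|\,|g(z')|$ over the pairs $(z,z')$ with
exactly one point in $U(0,3\ell)$. The pairs with $2\ell\leq|z'|\leq4\ell$ contribute
$C\ell^k\gamma$. For the others $|z-z'|\geq\max(\ell,|z'|/4)$, so that
$|g(z')|\leq C\Lambda\ell^{-s}|z-z'|^s$. We conclude by (\ref{Tsmall}).\bbox

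\begin{lemm}\label{shell}
Let $\ell\geq\max(N_0,L^2)$ and $1\leq Z\leq\ell^{s/4}$. Suppose that all the sites of
$\Sh(x,\ell)$ are $(L,F)$-regular, and that $\|f\|\leq Z\|H'f\|$ for all $f$ supported in
$U(x,3\ell)$. Then $x$ is $(\ell,F')$-regular, where $F'=ZF\ell^{k+1}$.
\end{lemm}
{\em Proof} --- Take $x$ as the origin; Lemma \ref{max} does not depend on the diagonal part of
$H'$. We may assume that $|g|+F'|H'g|\leq1/m_\ell$, and we must show that $|g(x)|\leq\frac12$.
Let $2\ell\leq|z|\leq4\ell$. The ratio $m_L(z'-z)/m_\ell(z')$ is at most $5^s$ for all $z'$. If
$z'$ is outside the shell, then $|z'-z|\geq\ell$ and the ratio is at most $(6L/\ell)^s$. By
Lemma \ref{max} (i), $|g(z)|\leq C(\ell^{-s/2}+F/F')$. By Lemma \ref{max} (ii),
\[
|g(x)|\leq Z\|H'({\bf1}g)\|\leq CZ\ell^k(\ell^{-s/2}+F/F')\leq C(\ell^{k-s/4}+\ell^{-1}),
\]
which is at most $\frac12$.\bbox

\subsection{The multiscale argument}
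\begin{prop}\label{inverse}
Assume that for all scales $N\leq20K$:
\begin{itemize}
\item[(H1)] $\|Hf\|>N^{-\tau}\|f\|$ for all $f\neq0$ supported in $U(0,N)\setminus\{0\}$;
\item[(H2)] for each $x$ with $|Ax|\leq N^\alpha$ there is $i\in\{1,\dots,n+1\}$ such that
$\Sh(x,N^{a^i})$ contains no $N$-resonant site $z$ with $|Az|\leq N^\alpha$.
\end{itemize}
Then there is a linear map $G$, from the sequences supported in $U(0,K)$ to those supported in
$U(0,3K)$, such that
\[
\|G\|\leq K^{8\tau},\qquad\|(1-\Pi_0)(HG-1)\|\leq K^{-3k}.
\]
\end{prop}
{\em Proof} --- Say that $x$ is {\em $N$-stable} if $\|f\|\leq N^{3\tau}\|H'f\|$ for all $f$
supported in $U(x,N)$. By (\ref{damp}), a site which is not $N$-resonant is $N$-stable.\\

\noindent{\em Step 1 --- For every real $N\in[N_0,K]$, an $N$-stable site $x$ is
$(\sqrt N,N^{7\tau})$-regular.} Suppose first that $N\leq(2N_0)^\chi$. Taking $f$ supported at $x$,
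we get $|Q(Ax)+iW(x)|\geq N^{-3\tau}-[T]\geq\frac12N^{-3\tau}$, and (\ref{base}) applies.

For larger $N$ we argue by induction. Let $N_1$ be the scale in
$(\frac12N^{1/\chi},N^{1/\chi}]$. We shall use Lemma \ref{shell} with $Z=N^{3\tau}$, at centers in
$U(x,N/2)$ and with radii $N_1\leq\ell\leq N_1^{a^{n+1}}$. This is allowed because $x$ is
$N$-stable and $Z\leq N_1^{s/4}$. These radii satisfy $\ell^{k+1}\leq\sqrt N$.

Let $z\in U(x,N/2)$ with $|Az|\geq N_1^\alpha$. By Lemma \ref{cone} and (\ref{base}), some shell
$\Sh(z,\ell)$ with $N_1\leq\ell\leq N_1^\alpha$ consists of $(1,4)$-regular sites. So $z$ is
$(N_1^\alpha,N^{3\tau+1})$-regular. This settles the case $|Ax|\geq N_1^\alpha$.

Otherwise (H2) at the scale $N_1$ provides a shell $\Sh(x,\ell)\subset U(x,N/2)$ with
$\ell\geq N_1^{2\alpha}$. Its sites with $|Az|\leq N_1^\alpha$ are $N_1$-stable, hence
$(\sqrt{N_1},N_1^{7\tau})$-regular by induction. Its other sites have just been treated. So all
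of them are $(N_1^\alpha,N^{3\tau+1})$-regular. By Lemma \ref{shell}, $x$ is
$(\sqrt N,N^{6\tau+2})$-regular.\\

\noindent{\em Step 2 --- All the sites of $U(0,9K)$ are $K$-stable.} Let $N$ be the scale in
$[10K,20K)$. Let $f$ be supported in $U(0,N)$, with $\|f\|=1$ and $\|H'f\|=\delta<1$. Apply (H1)
to $f-\Pi_0f$. By (\ref{damp}) and $\|H\Pi_0\|\leq1$ we get
$4\sqrt\delta>N^{-\tau}(1-\sqrt\delta)$. Thus $\delta\geq N^{-2\tau}/25\geq K^{-3\tau}$.\\

\noindent{\em Conclusion} --- Let $e$ be supported in $U(0,K)$, with $\|e\|=1$, and let
$g=H'^{-1}e$. Then $|g|\leq K^{s/4}$. Apply Lemma \ref{max} (i) with $U=U(0,9K)$, $L=\sqrt K$ and
$F=K^{7\tau}$. It gives $|g(z)|\leq K^{7\tau}$ for $|z|\leq4K$, and $|g(z)|\leq K^{-s/4}$ for
$2K\leq|z|\leq4K$. Let $Ge$ be the restriction of $g$ to $U(0,3K)$. Then $\|Ge\|\leq K^{8\tau}$,
and $\|H'Ge-e\|\leq CK^{k-s/4}$ by Lemma \ref{max} (ii). Lastly
$\|(1-\Pi_0)WGe\|\leq K^{8\tau-s/4}$.\bbox

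\section{The construction of the tori}
We first run an iteration on the set of matrices for which it happens to work. We then use
Sections 2 to 4 to show that this set is large.

\subsection{The iteration}
Let $K_0=N_0$, $K_{r+1}=K_r(\log K_r)^2$ and $\lambda_r=K_r^{-5p}$. Let $V_r$ be the Fourier series
of $V$ truncated to $U(0,K_r)$, and let $E_r$ be the operator (\ref{E}) with $V_r$ in place of $V$.
We shall define compact sets $\BB={\cal K}_0\supset{\cal K}_1\supset\cdots$, and with them the
complex domains
\[
{\cal D}_r=\{(A,\theta):\mathrm{dist}(A,{\cal K}_r)<\lambda_r,\ |\mathrm{Im}\,\theta|<1/K_r\}.
\]
We construct $w_r=h_1+\cdots+h_r$, where $h_r$ is holomorphic on ${\cal D}_r$ and real for real
arguments, in such a way that
\begin{equation}\label{induction}
\sup_{{\cal D}_r}|h_r|\leq K_r^p\,\epsilon_{r-1},\qquad
\epsilon_r:=\sup_{{\cal D}_r}|E_r(w_r)|\leq\varepsilon^{3/4}K_r^{-S}.
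\end{equation}
We start with $w_0=0$, for which $\epsilon_0\leq C\varepsilon$.

Suppose that the construction has been done up to the rank $r$. Since
$\sum_{i\leq r}2\sup|h_i|/\lambda_i\leq1$, the Schwarz lemma gives, for $(A,\theta)\in{\cal D}_r$
and $A^\circ\in{\cal K}_r$,
\begin{equation}\label{lip}
|w_r(A,\theta)-w_r(A^\circ,\mathrm{Re}\,\theta)|\leq|A-A^\circ|+|\mathrm{Im}\,\theta| .
\end{equation}
So $\theta+w_r$ stays in the strip of width $3/K_r$. There each derivative of $V_r$ is bounded
independently of $r$. Let $H_r=-\Box_A+T_r$, with $T_r=-\varepsilon V_r''(\theta+w_r)$.

Write $K=K_{r+1}$. Let $\Pi$, $P'$ and $P$ be the projections on the modes in $U(0,K)$, $U(0,3K)$
and $U(0,4K)\setminus\{0\}$ respectively. The finite matrices $X=PH_rP'$ and $X^\dagger=P'H_rP$
are holomorphic in $A$. They are adjoint to each other when $A$ is real. We define
\[
{\cal K}_{r+1}=\{A\in{\cal K}_r:\ \exists G,\ \|G\|\leq K^{8\tau},\ \|XG-P\Pi\|\leq K^{-2k}\}.
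\]
With $\delta=K^{-16\tau-4k}$ we put
\[
Y=X^\dagger(XX^\dagger+\delta)^{-1},\qquad h_{r+1}=-YP\Pi E_r(w_r).
\]
For real $A$, the vector $Ye$ minimises $\|Xf-e\|^2+\delta\|f\|^2$. Compare with $f=0$ and with
$f=Ge$. For $A\in{\cal K}_{r+1}$ we find
\[
\|Y\|\leq\delta^{-1/2},\qquad\|(XY-1)P\Pi\|\leq2K^{-2k}.
\]
By (\ref{lip}), $X$ and $X^\dagger$ change by at most $CK^2\lambda_{r+1}$ when $A$ moves into the
complex $\lambda_{r+1}$-neighbourhood of ${\cal K}_{r+1}$. Their norms are at most $CK^2$. By the
resolvent identity $Y$ changes by at most $C\delta^{-2}K^6\lambda_{r+1}$, and
$XY=1-\delta(XX^\dagger+\delta)^{-1}$ by at most $C\delta^{-1}K^4\lambda_{r+1}$. So both bounds
persist up to a factor 2. As $h_{r+1}$ has degree at most $3K$, the first inequality in
(\ref{induction}) follows, and so does (\ref{lip}) at the rank $r+1$.

We now estimate the new error on ${\cal D}_{r+1}$. For every $m$,
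\[
E_{r+1}(w_{r+1})=E_r(w_r)+H_rh_{r+1}+O(K^{2p}\epsilon_r^2)+O(C_m\varepsilon K_r^{-m}).
\]
The nonconstant part of $E_r(w_r)+H_rh_{r+1}$ is the sum of three terms. The first is
$-(XY-1)P\Pi E_r(w_r)$, which is $O(K^{-3/2}\epsilon_r)$. The others are $(1-\Pi)E_r(w_r)$ and the
part of $T_rh_{r+1}$ outside $U(0,4K)$. They involve only Fourier coefficients of $E_r(w_r)$ and of
$T_r$ of order greater than $K$. These functions are holomorphic in the strip of width $1/K_r$, so
the two terms are $O(K^{p+2k}e^{-(\log K_r)^2/2}\epsilon_r)$. Hence $E_{r+1}(w_{r+1})$ is a function
of $A$ alone, up to $O(K^{-3/2}\epsilon_r+C_m\varepsilon K_r^{-m})$.

This function of $A$ obeys the same bound. Indeed the identity $\int M^TE=0$ of (\ref{noether})
holds for $V_{r+1}$ and for complex $A$, and $M=1+\partial w_{r+1}$ is bounded on the real torus and
has mean 1. We conclude that
\begin{equation}\label{rec}
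\epsilon_{r+1}\leq K_{r+1}^{-1}\epsilon_r+C_m\varepsilon K_r^{-m}\qquad\hbox{for every }m .
\end{equation}
Since $K_{r+1}/K_r=(\log K_r)^2$, the choice $m=S+1$ completes the proof of (\ref{induction}).
For the same reason (\ref{rec}) implies that $\epsilon_rK_r^m$ is bounded for every $m$. By Cauchy's
estimates, if $A\in\bigcap_r{\cal K}_r$ then $w_r(A,\cdot)$ converges in $C^\infty(\T^k)$ to a
solution of (\ref{E}).

Lastly we extend the family to all real $A$. Let $\psi_r$ be a smooth function, equal to 1 on
${\cal K}_r$, supported in its $\lambda_r/2$-neighbourhood, and with
$\|\psi_r\|_{C^q}\leq C\lambda_r^{-q}$. Then $\|\psi_rh_r\|_{C^q}\leq\varepsilon^{2/3}K_r^{-S/3}$.
So $w=\sum_{r\geq1}\psi_rh_r$ satisfies, with $w_A=w(A,\cdot)$,
\begin{equation}\label{w}
\|w\|_{C^q(\R^{n\times k}\times\T^k)}\leq\varepsilon^{1/2},\qquad
\|w_A-w_r(A,\cdot)\|_{C^q(\T^k)}\leq K_r^{-S/3}\quad\forall A\in{\cal K}_r .
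\end{equation}

\subsection{The set of frequencies}
Define $B$ from this $w$ by (\ref{b}) and (\ref{B}). The derivatives in $A$ of order at most $q_1$
of the multiplier $I_A$ are bounded by a power of $N_0+|j|$ which depends only on $\kappa$ and
$q_1$. As $q$ is large and $c$ is small, (\ref{w}) implies (\ref{Bsmall}). Let ${\cal G}$ be the set
given by Proposition \ref{good}.

\begin{lemm}\label{incl}
We have ${\cal G}\subset{\cal K}_r$ for all $r$.
\end{lemm}
{\em Proof} --- Let $A\in{\cal G}\cap{\cal K}_r$ and $K=K_{r+1}$. Let $E$, $M$, $T$ and $H$ be
attached to $w_A$ and $V$, as in Section 2.2. Then $[T]\leq C\varepsilon$, so (\ref{Tsmall}) holds.
By (\ref{induction}), Cauchy's estimates and (\ref{w}),
\begin{equation}\label{small}
\|E\|_{C^{q-2}}+\|T-T_r\|_{C^0}\leq K_r^{-S/4}.
\end{equation}
Let $N\leq20K$ be a scale; note that $N\leq K_r^2$. Suppose that $|\xi|\leq N^\alpha$, and that
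$f$ is supported in $U(0,N)$, with $\|f\|=1$ and $\|H(\xi)f\|\leq N^{-\tau}$. Let $g=M^{-1}f$, and
let $g'$ be its restriction to $U(0,2N)$. By (\ref{divb}) and (\ref{small}),
\[
\|{\cal R}(\xi)g\|\leq CN_0^\kappa N^\alpha K_r^{-S/4}\leq N^{-\tau}.
\]
The difference $g-g'$ involves only Fourier coefficients of $M^{-1}$ of order greater than $N$. So
\[
\|J(\xi)(g-g')\|\leq CN^{2\alpha}\|g-g'\|_{H^2}\leq CN^{2\alpha+k+3-q}\leq N^{-\tau}.
\]
Lemma \ref{gauge} now gives $\|J_N(A,\xi)g'\|\leq CN^{-\tau}$. Since $\|g'-f\|\leq\frac14$, the
matrix $J_N(A,\xi)$ is critical. If moreover $\xi=0$ and $f(0)=0$, then
$\|(1-\Pi_0)g'\|\geq\frac34$, and $J_N^0(A)$ is critical.

The translation by $z$ in $\Z^k$ conjugates $H$ to $H(Az)$. So (G1) and (G2) imply (H1) and (H2).
Let $G$ be given by Proposition \ref{inverse}, and extended by zero on the other modes. By
(\ref{small}),
\[
\|XG-P\Pi\|\leq K^{-3k}+K^{8\tau}K_r^{-S/4}\leq K^{-2k}.
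\]
Thus $A\in{\cal K}_{r+1}$.\bbox

Let ${\cal K}^\varepsilon$ be the set of Diophantine matrices in $\bigcap_r{\cal K}_r$. It is compact
and contains ${\cal G}$, so its complement in $\BB$ has measure at most $C/N_0\leq\varepsilon^c$. We
have proved the following.

\begin{theo}\label{main}
Let $n\geq2$, $k\geq1$ and $q\geq2$. There exists $c>0$ with the following property. For every
$V\in C^\infty(\T^k)$ and every sufficiently small $\varepsilon>0$, there are a compact set
${\cal K}^\varepsilon\subset\BB$ of Diophantine matrices and a map
$w:\R^{n\times k}\times\T^k\longrightarrow\R^k$ such that
\[
|\BB\setminus{\cal K}^\varepsilon|\leq\varepsilon^c,\qquad\|w\|_{C^q}\leq\varepsilon^{1/2}.
\]
For each $A\in{\cal K}^\varepsilon$, the map $\varphi_A=\mathrm{id}+w_A$ is a $C^\infty$
diffeomorphism of $\T^k$, and $u(x)=\varphi_A(\theta+A^Tx)$ solves (\ref{wave}) on $\R^n$ for all
$\theta\in\T^k$.
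\end{theo}

\begin{coro}\label{large}
Let $V\in C^\infty(\T^k)$ be arbitrary. Consider the solutions of $\Box u+\nabla V(u)=0$ of the form
(\ref{ansatz}), with $\varphi_A$ a smooth diffeomorphism. As $R\to\infty$, their values
$(u(0),\partial u(0))$ fill $\T^k\times R\BB$ up to a set of relative measure $O(R^{-2c})$.
\end{coro}
{\em Proof} --- Take $\varepsilon=R^{-2}$. If $u$ solves (\ref{wave}), then $u(Rx)$ solves the
equation with $\varepsilon=1$. The map
\[
(\theta,A)\longmapsto(u(0),\partial u(0))=(\theta+w_A,A+Dw_A)
\]
is $C\varepsilon^{1/2}$-close to the identity in $C^1(\T^k\times\BB)$. So it is injective, with
Jacobian $1+O(\varepsilon^{1/2})$, and the image of $\T^k\times{\cal K}^\varepsilon$ covers
$\T^k\times\BB$ up to a measure $O(\varepsilon^c)$.\bbox

\section{The Hamilton--Jacobi equation}
We use the setting of \cite[Section 2]{HK}. Let ${\cal N}=\R^n\times\T^k$,
$\omega=dx^0\wedge\cdots\wedge dx^{n-1}$ and $\omega_\mu=\iota_{\partial_\mu}\omega$. A tangent plane
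to a graph is represented by a decomposable $n$-vector $z$ with $\omega(z)=1$. The {\em pseudofiber}
$P^0(z)$ is the set of $n$-forms $\sigma$ at the same point such that
$z'\longmapsto\sigma(z')-{\cal L}(z')$ vanishes at $z$ together with its first derivatives. These are
the momenta which are in Legendre correspondence with $z$, and at which the Hamiltonian ${\cal H}$
vanishes. Let ${\cal F}^2$ be the space of $n$-forms which are sums of terms having two 1-form factors
that vanish on the plane $z$. Then $P^0(z)$ is an affine space parallel to ${\cal F}^2$. It contains
exactly one de Donder--Weyl form, that is, one combination of $\omega$ and the $du^i\wedge\omega_\mu$.

\begin{defi}
A {\em Hamilton--Jacobi form} for a foliation of ${\cal N}$ by graphs is a closed $n$-form $\sigma$ on
${\cal N}$ which belongs at each point to $P^0(z)$, where $z$ is tangent to the leaf.
\end{defi}
Locally $\sigma=d\Sigma$, and the $(n-1)$-form $\Sigma$ solves ${\cal H}(d\Sigma)=0$. For
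$A\in{\cal K}^\varepsilon$, the graphs of the solutions (\ref{ansatz}) form a foliation of ${\cal N}$.

\begin{theo}\label{HJ}
(i) For every $A\in{\cal K}^\varepsilon$ this foliation has a smooth Hamilton--Jacobi form, which is
invariant under the translations of space-time.\\
(ii) Let $V=\cos(j_1\cdot u)+\cos(j_2\cdot u)$, where $j_1,j_2\in\Z^k$ are linearly independent and not
orthogonal, and let $q$ be large. The set of $A\in{\cal K}^\varepsilon$ for which the foliation has a
Hamilton--Jacobi form of de Donder--Weyl type has a measure which tends to $0$ with $\varepsilon$.
\end{theo}
{\em Proof} --- (i) Use the coordinates $(x,\theta)$ on ${\cal N}$, where $u=\varphi_A(\theta)$. The
leaves are defined by the forms $\varpi^i=d\theta^i-A_{\mu i}dx^\mu$. The de Donder--Weyl element of the
pseudofiber is
\[
\Theta={\cal L}\omega+\sum_i\pi_i^\mu\varpi^i\wedge\omega_\mu,\qquad
\pi_i^\mu=\eta^{\mu\nu}\partial_i\varphi\cdot D_\nu\varphi .
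\]
The coefficient of $\varpi^i\wedge\omega$ in $d\Theta$ is
$\partial_i{\cal L}-D_\mu\pi_i^\mu=(M^TE)_i=0$. Also
$\partial_l\pi_i^\mu-\partial_i\pi_l^\mu=b_{il}^\mu$. Hence
\begin{equation}\label{dTheta}
d\Theta=\tfrac12\sum_{i,l}b_{il}^\mu\,\varpi^l\wedge\varpi^i\wedge\omega_\mu
=\sum_{j\neq0}e^{ij\cdot\theta}\gamma_j,
\end{equation}
where the $\gamma_j$ are constant forms, quadratic in the $\varpi^i$. Since $d\Theta$ is closed,
$(j\cdot d\theta)\wedge\gamma_j=0$. The vector $Y_j=|Aj|^{-2}(Aj)_\mu(\partial/\partial x^\mu+D_\mu)$
is tangent to the leaves, and $(j\cdot d\theta)(Y_j)=1$. So $\iota_{Y_j}\gamma_j$ lies in the
complexification of ${\cal F}^2$, and $\gamma_j=(j\cdot d\theta)\wedge\iota_{Y_j}\gamma_j$. The form
\[
\sigma=\Theta+i\sum_{j\neq0}e^{ij\cdot\theta}\iota_{Y_j}\gamma_j
\]
is therefore real, closed and in the pseudofiber. It is smooth by (\ref{dio}).

(ii) By (\ref{dTheta}), a form of de Donder--Weyl type exists if and only if all the $b^\mu$ vanish. For
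almost every $A$, the vectors $\xi_1=Aj_1$ and $\xi_2=Aj_2$ are linearly independent and
$\inf_{j\neq0}|j|^\kappa|Q(Aj)|>0$. Fix such an $A$. By dominated convergence, it suffices to show that
$b\neq0$ for all small $\varepsilon$ such that $A\in{\cal K}^\varepsilon$.

After a translation of $\theta$ we may assume that $w_A$ has zero mean. It is bounded in $C^q$, and
$\Box_A^{-1}$ loses at most $\kappa+k+1$ derivatives. Using (\ref{E}) three times we obtain
$w_A=\varepsilon v_1+\varepsilon^2v_2+O(\varepsilon^3)$ in $C^2$, where $-\Box_Av_1=\nabla V$ and
$-\Box_Av_2=V''v_1$. Put $Q_l=Q(\xi_l)$ and $Q_{12}=Q(\xi_1+\xi_2)$. Then
\[
\widehat{v_1}(j_l)=\frac{i\,j_l}{2Q_l},\qquad
\widehat{v_2}(j_1+j_2)=-\frac{i\,(j_1\cdot j_2)}{4Q_{12}}\left(\frac{j_1}{Q_2}+\frac{j_2}{Q_1}\right).
\]
The matrix $\partial v_1$ is symmetric, so (\ref{b}) becomes
\[
\eta_{\mu\nu}b^\nu=\varepsilon^2\Big(D_\mu\big(\partial v_2-(\partial v_2)^T\big)
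+[\partial v_1,D_\mu\partial v_1]\Big)+O(\varepsilon^3).
\]
The Fourier coefficient of the large parenthesis at $j_1+j_2$ is
\[
\frac{i\,(j_1\cdot j_2)}{4Q_1Q_2}
\left(\frac{Q_1-Q_2}{Q_{12}}(\xi_1+\xi_2)-(\xi_1-\xi_2)\right)_{\!\mu}\big(j_1j_2^T-j_2j_1^T\big).
\]
As $\xi_1$ and $\xi_2$ are linearly independent, it is nonzero for some $\mu$.\bbox

\noindent{\bf Remark} --- The matrices $b^\mu$ play two roles. They obstruct the de Donder--Weyl
Hamilton--Jacobi equation, and they are the first order terms removed from the Jacobi operator in
Lemma \ref{gauge}. For $n=1$ they vanish on every Diophantine torus, by (\ref{divb}); this is the
classical fact that Kolmogorov tori are Lagrangian. For $n\geq2$ they are only divergence free, and the
additional momenta of the Lepage--Dedecker theory supply their potential.

\end{document}
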